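\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\def\cA{{\mathcal A}}
\def\cJ{{\mathcal J}}
\def\cL{{\mathcal L}}
\def\cS{{\mathcal S}}
\def\fM{{\mathfrak M}}
\def\E{{\mathbb E}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\Zt{(\mathrm{Z}_\theta)}

\title[P\'olya--Vinogradov with $\log\log q$]{The P\'olya--Vinogradov inequality with $\log\log q$ and an explicit constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for large $q$ the sum of any primitive character mod $q$ over any interval is at most $5.82\,q^{1/2}\log\log q$ in absolute value. This is within a factor $8.9$ of best possible. The arithmetic input is the recently established zero-free half-plane $\Re s>7/8$ for Dirichlet $L$-functions. This half-plane is too narrow for the known reduction to smooth numbers, so we isolate the terms which survive and estimate them in mean square. The bound is uniform in the length of the interval, and on the Generalized Riemann Hypothesis it sharpens the error term of Granville and Soundararajan to $O(q^{1/2})$.
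\end{abstract}

\maketitle

\section{Introduction}

Let $\chi$ be a primitive character to a modulus $q\ge3$. For integers $M$ and $N\ge1$ put
$$S(\chi,M,N)=\sum_{M<n\le M+N}\chi(n),\qquad
\kappa=\begin{cases}1&\text{if }\chi(-1)=-1,\\ 2/\sqrt3&\text{if }\chi(-1)=1.\end{cases}$$
The P\'olya--Vinogradov inequality asserts that $S(\chi,M,N)\ll q^{1/2}\log q$. For a century, progress for general $\chi$ was confined to the implied constant; see Pomerance~\cite{Pom} and, for $M=0$, Hildebrand~\cite{Hil,Hil1} and Granville and Soundararajan~\cite{GS}. For arbitrary intervals Kerr~\cite{Kerr} proved that
\begin{equation}\label{eq:kerr}
|S(\chi,M,N)|\le\left(\frac{4c}{\pi^2}+o(1)\right)q^{1/2}\log q,
\end{equation}
with $c=1/4$ for cubefree $q$ and $c=1/3$ in general. If $\chi$ is even, doubling the bound of~\cite[Theorem~2.7]{GS} gives the slightly smaller constant $\frac{69}{70}\cdot\frac{2c}{\pi\sqrt3}$. A power of $\log q$ can be saved for characters of fixed odd order~\cite{GS,Gold,DW}.

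Paley~\cite{Pal} showed that $\log q$ cannot be replaced by anything smaller than a multiple of $\log\log q$. More precisely, every large prime $q$ has characters of each parity with
\begin{equation}\label{eq:lower}
\max_{M,N}|S(\chi,M,N)|\ge\kappa\left(\frac{e^\gamma}{\pi}+o(1)\right)q^{1/2}\log\log q,
\end{equation}
where $\gamma$ is Euler's constant; see~\cite[Theorem~3]{GS} and~\cite[Theorem~1.3]{BGGK}, taking an interval symmetric about $0$ in the even case. On the Generalized Riemann Hypothesis (GRH), Montgomery and Vaughan~\cite{MV} obtained an upper bound of the same order. Granville and Soundararajan~\cite[Conjecture~1 and Theorem~6]{GS} conjectured that the sharp constant is $e^\gamma/\pi$ for $M=0$ and $2e^\gamma/(\pi\sqrt3)$ for arbitrary intervals, and proved on GRH that twice these constants are admissible.

For $1/2\le\theta<1$ consider the statement
\begin{equation*}
\text{no Dirichlet $L$-function has a zero with }\Re s>\theta. \tag{$\mathrm{Z}_\theta$}
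\end{equation*}
A recent preprint of OpenAI~\cite[Theorem~1.1]{OAI} proves $\Zt$ with $\theta=7/8$. It is natural to use this in place of GRH, and for the order of magnitude alone one may follow~\cite{MV}. The constant is a different matter. The argument of~\cite{GS} first restricts the Fourier expansion of $S(\chi,M,N)$ to smooth frequencies, which requires cancellation in $\sum_{p\le x}\chi(p)e(p\lambda)$ for every real $\lambda$. From $\Zt$ one obtains about $x^{\theta+1/4}$ for this sum, and this is trivial when $\theta\ge3/4$. The frequencies with a large prime factor may then contribute as much as the main term, up to a constant factor. They correspond to the term $x/\log x$ in the estimate of~\cite{MV} for exponential sums with multiplicative coefficients; see also~\cite{GL}.

We obtain an explicit constant for all characters and all intervals. We show that, up to a bounded error, only two kinds of frequency matter: the $(\log q)^8$-smooth integers, and the products $mp$ with $p$ prime and $m$ less than a small power of $p$. For the first kind we prove an inequality with the best possible constant and a bounded error, using multiplicativity only at $2$ and $3$. For the second kind we remove $\chi(p)$ by the Cauchy--Schwarz inequality and evaluate what remains by Vinogradov's theorem on exponential sums over primes.

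\section{Main results}

Our first result replaces~\eqref{eq:kerr} by a bound of the correct order.

\begin{theorem}\label{thm:main}
For any primitive character $\chi$ mod $q\ge 3$ and any integers $M$ and $N\ge1$,
$$|S(\chi,M,N)|\le\kappa\left(\frac{8e^\gamma}{\pi}+\frac12\right)q^{1/2}\log\log q+O(q^{1/2}).$$
\end{theorem}

The constant is $5.035\ldots$ for odd $\chi$ and $5.814\ldots$ for even $\chi$. In both cases it is $8.88\ldots$ times the constant in~\eqref{eq:lower}. Theorem~\ref{thm:main} follows from~\cite{OAI} and the next result, in which $\rho$ is the Dickman function. Recall that $\int_0^\infty\rho(t)\,dt=e^\gamma$.

\begin{theorem}\label{thm:general}
Fix $1/2\le\theta<1$ for which $\Zt$ holds. Let $\chi$ be a primitive character mod $q\ge3$, let $1\le N\le q$, and put
$$y=(\log q)^{1/(1-\theta)},\qquad u=\frac{\log(q/N)}{\log y}.$$
Then for any integer $M$,
$$|S(\chi,M,N)|\le\kappa q^{1/2}\left(\frac{\log y}{\pi}\int_u^\infty\rho(t)\,dt+\frac12\log\frac{\log q}{\log(qy/N)}+O_\theta(1)\right).$$
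If $\theta<3/4$, the second term in the parentheses may be omitted.
\end{theorem}

With $\theta=7/8$ this gives $S(\chi,M,N)\ll_\varepsilon q^{1/2}$ for $N\le q^{1-\varepsilon}$, which extends the range $N<q^{1-c-\varepsilon}$ of~\cite[Lemma~7]{Kerr}. The slightly wider half-plane of Liu~\cite{Liu} replaces $8$ by $7.998$ in Theorem~\ref{thm:main}. On GRH we get
$$|S(\chi,M,N)|\le\kappa\frac{2e^\gamma}{\pi}q^{1/2}\log\log q+O(q^{1/2}),$$
which refines~\cite[Theorem~6]{GS}.

For prime moduli the term $1/2$ in Theorem~\ref{thm:main} is very rarely needed, if at all.

\begin{theorem}\label{thm:sparse}
Let $0<\varepsilon<1$ and $Q\ge3$. For all but $O_\varepsilon((\log Q)^{1-\varepsilon})$ primes $q\le Q$, every nonprincipal character $\chi$ mod $q$ satisfies
$$\max_{M,N}|S(\chi,M,N)|\le\kappa\left(\frac{8e^\gamma}{\pi}+\varepsilon\right)q^{1/2}\log\log q.$$
\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:sparse} use~\cite{OAI} only through the statement $(\mathrm Z_{7/8})$. We have not been able to remove the term $1/2$ for every modulus. Nor do we reach the conjecture of Granville and Soundararajan, which remains open even on GRH.

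\section{Preliminary estimates for sums over primes}

From now on we assume $\Zt$ and write $\delta=1-\theta$. Implied constants may depend on $\theta$, and we may suppose that $q$ is large. The character $\chi$ is primitive mod $q$, and $y$ is any number with
\begin{equation}\label{eq:y}
\log q\le y^\delta\le2\log q.
\end{equation}
We write $e(t)=e^{2\pi it}$, $\|t\|$ for the distance from $t$ to the nearest integer, and $P^+(n)$ for the largest prime factor of $n$, with $P^+(1)=1$. The notation $p\sim P$ means that $p$ is a prime in $(P,2P]$.

For $1\le R\le x$ let $\fM(R,x)$ be the set of real $\lambda$ such that $\|r\lambda\|\le R/x$ for some integer $1\le r\le R$. If $\lambda\notin\fM(R,x)$, Dirichlet's theorem provides coprime $a,r$ with
\begin{equation}\label{eq:dirichlet}
R<r\le x/R,\qquad|\lambda-a/r|\le r^{-2}.
\end{equation}

Let $\psi$ be a nonprincipal character mod $k$, and let $\omega$ run over the nontrivial zeros of the associated primitive $L$-function. By $\Zt$ and the functional equation, $\delta\le\Re\omega\le\theta$. There are $O(\log(k(2+|t|)))$ zeros with $|\Im\omega-t|\le1$. The explicit formula~\cite[Chapter~19]{Dav} therefore gives, for $x,T\ge2$,
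\begin{equation}\label{eq:explicit}
\sum_{n\le x}\Lambda(n)\psi(n)=-\sum_{|\Im\omega|<T}\frac{x^\omega}{\omega}+O\left(\frac xT\log^2(kxT)+\log k\log x\right).
\end{equation}
We need the following consequence, in which no further logarithm is lost.

\begin{lemma}\label{lem:primes}
For any nonprincipal character $\psi$ mod $k$ and any $x\ge2$,
$$\sum_{p\le x}\psi(p)\log p\ll x(x^{-\delta}\log k)^{1/2}.$$
\end{lemma}

\begin{proof}
Put $\nu=(x^{-\delta}\log k)^{1/2}$. Then $\nu\ge x^{-1/4}$, and by Chebyshev's bound we may assume $\nu\le1$. Average~\eqref{eq:explicit} over $[x,x+\nu x]$ and let $T\to\infty$. By the Brun--Titchmarsh inequality, averaging changes the left side by $O(\nu x)$. The right side becomes
$$\ll\frac{x^{1+\theta}}{\nu x}\sum_\omega\frac1{|\omega|^2}+\log k\log x\ll\frac{x^\theta\log k}{\nu}=\nu x.$$
Higher prime powers contribute $O(x^{1/2})$.
\end{proof}

\begin{lemma}\label{lem:major}
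Let $y\le P\le q$ and $1\le R<P$, and let $J\subseteq(P,2P]$ be an interval. For $\lambda\in\fM(R,P)$,
$$\sum_{p\in J}\frac{\chi(p)e(p\lambda)}p\ll\frac R{\log P}\left(\frac yP\right)^{\delta/2}.$$
\end{lemma}

\begin{proof}
Write $\lambda=a/r+\nu$ with $r\le R$ and $|\nu|\le R/(rP)$. The primes in $J$ do not divide $r$, so
\begin{equation}\label{eq:expand}
e(ap/r)=\sum_{\xi\bmod r}c_\xi\xi(p),\qquad\sum_\xi|c_\xi|\le r^{1/2},
\end{equation}
the inequality following from $\sum_\xi|c_\xi|^2=1$. Since $r<q$, each $\chi\xi$ is a nonprincipal character to a modulus at most $q^2$. Lemma~\ref{lem:primes} and partial summation give the bound $r^{1/2}(1+P|\nu|)(y/P)^{\delta/2}/\log P$. Finally $r^{1/2}(1+P|\nu|)\le2R$.
\end{proof}

The next estimate is needed only for $\theta<3/4$. The argument goes back to Hardy and Littlewood; compare~\cite{BH} and~\cite[Lemma~5.1]{GS}.

\begin{lemma}\label{lem:threequarters}
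For $y\le P\le q$ and any real $\lambda$,
$$\sum_{p\sim P}\frac{\chi(p)e(p\lambda)}p\ll P^{\theta-3/4}\log^2q.$$
\end{lemma}

\begin{proof}
Write $\lambda=a/r+\nu$ with $r\le P^{1/2}$ and $|\nu|\le1/(rP^{1/2})$. Put $W=1+P|\nu|$, so that $rW\le2P^{1/2}$. For each $\xi$ mod $r$, partial summation and~\eqref{eq:explicit} with $T=q$ give
$$\sum_{p\sim P}\frac{\chi\xi(p)e(p\nu)}p=-\sum_{|\Im\omega|<q}\int_P^{2P}\frac{t^{\omega-2}e(\nu t)}{\log t}\,dt+O\left(\frac{W\log^2q}P+P^{-1/2}\right).$$
By the second derivative test the integral is $O(P^{\theta-1}(1+|\Im\omega|)^{-1/2})$. When $|\Im\omega|\ge30W$ it is $O(P^{\theta-1}/|\Im\omega|)$, by the first derivative test. The right side is thus $O(P^{\theta-1}W^{1/2}\log^2q)$, and the result follows from~\eqref{eq:expand}.
\end{proof}

On average over the multiples of $\lambda$ there is a saving for every $\theta<1$. On the minor arcs we use the sieve as in Montgomery and Vaughan~\cite{MV}.

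\begin{lemma}\label{lem:meansquare}
Let $y\le P\le q$, let $J\subseteq(P,2P]$ be an interval and let $D$ be a positive integer. Put $R=\min\{D,(P/y)^{\delta/4}\}$. For any real $\lambda$,
$$\sum_{D\le m<2D}\left|\sum_{p\in J}\frac{\chi(p)e(mp\lambda)}p\right|^2\ll\frac D{R^{1/2}\log^2P}.$$
\end{lemma}

\begin{proof}
If $\lambda\in\fM(R,DP)$ then $m\lambda\in\fM(2R,P)$ for every $m<2D$. By Lemma~\ref{lem:major} each inner sum is then $O(1/(R\log P))$, which suffices.

Otherwise choose $a,r$ as in~\eqref{eq:dirichlet} with $x=DP$, and put $w(h)=\min\{1,(D\|h\lambda\|)^{-2}\}$. If $0<|h-h'|\le r/2$ then $\|(h-h')\lambda\|\ge1/(2r)$. Hence
$$\sum_{1\le h\le P}w(h)\ll\left(1+\frac Pr\right)\left(1+\frac rD\right)\ll\frac PR.$$
Insert the weight $1-|m|/(4D)$, extend the outer sum to $|m|\le4D$ and expand the square. By the usual bound for the Fej\'er kernel, the sum in the lemma is
$$\ll\frac D{P^2}\sum_{p,p'\sim P}w(p-p')\ll\frac D{P\log P}+\frac D{P\log^2P}\sum_{1\le h\le P}\frac h{\varphi(h)}w(h),$$
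where we used the upper bound sieve for the number of pairs with $p-p'=h$. Since $\sum_{h\le P}(h/\varphi(h))^2\ll P$ and $w(h)^2\le w(h)$, the last sum is $O(PR^{-1/2})$ by the Cauchy--Schwarz inequality.
\end{proof}

\section{Estimates for sums over smooth numbers}

This section makes no use of $\Zt$ and holds for all $y\ge10$, with absolute implied constants. Let $\cS$ be the set of positive integers $n$ with $P^+(n)\le y$. For a bounded interval $I\subset(0,\infty)$ put
$$\cL(I)=\sum_{n\in I\cap\cS}\frac1n,$$
and write $\cL(x)=\cL((0,x])$. We quote two estimates of Bober, Goldmakher, Granville and Koukoulopoulos~\cite[Lemmas~3.3 and~3.4(a)]{BGGK}. Uniformly for $v\ge0$ and real $\lambda\notin\mathbb Z$,
\begin{gather}
\cL(y^v)=\log y\int_0^v\rho(t)\,dt+O(1),\label{eq:dickman}\\
\sum_{n\in\cS}\frac{e(n\lambda)}n=\cL(1/\|\lambda\|)+O(1).\label{eq:bggk}
\end{gather}
We first localize~\eqref{eq:bggk} to an interval.

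\begin{lemma}\label{lem:local}
For any $I$ and any real $\lambda$,
$$\sum_{n\in I\cap\cS}\frac{e(n\lambda)}n=\sum_{\substack{n\in I\cap\cS\\ n\|\lambda\|\le1}}\frac1n+O(1).$$
\end{lemma}

\begin{proof}
It suffices to take $I=(0,X]$ with $X$ a positive integer. The Fej\'er kernel $\Phi(t)=\sum_{|n|\le X}(1-|n|/X)e(nt)$ has mean $1$, and $0\le\Phi(t)\le\min\{X,X^{-1}\|t\|^{-2}\}$. Inserting the weight $1-n/X$ changes our sum by at most $1$, so by~\eqref{eq:bggk} the sum equals
$$\int_0^1\cL(1/\|\lambda-t\|)\Phi(t)\,dt+O(1).$$
We have $|\cL(A)-\cL(B)|\le|\log(A/B)|+1$ for $A,B>0$, and
$$\left|\log\frac{\|\lambda-t\|}{\|\lambda\|+1/X}\right|\le\log(1+X\|t\|)+\log\left(1+\frac1{X\|\lambda-t\|}\right).$$
Both terms on the right have bounded integral against $\Phi$. Our sum is therefore $\cL(1/(\|\lambda\|+1/X))+O(1)=\cL(\min\{X,1/\|\lambda\|\})+O(1)$.
\end{proof}

In particular, if $\phi$ is a bounded function on the integers with bounded period and mean value $\phi_0$, then Fourier expansion gives
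\begin{equation}\label{eq:periodic}
\sum_{n\in I\cap\cS}\frac{\phi(n)}n=\phi_0\cL(I)+O(1).
\end{equation}

Estimates of the following kind, with an error $o(\log y)$, underlie~\cite[Theorem~6]{GS}. Using multiplicativity at small primes to pass to a mean square is an idea going back to Daboussi~\cite{Dab}.

\begin{lemma}\label{lem:smooth}
Let $f$ be completely multiplicative with $|f|\le1$. For any $I$ and any real $\alpha,\beta$,
\begin{align}
\left|\sum_{n\in I\cap\cS}\frac{f(n)}n(\cos2\pi n\alpha-\cos2\pi n\beta)\right|&\le\cL(I)+O(1),\label{eq:cos}\\
\left|\sum_{n\in I\cap\cS}\frac{f(n)}n\sin2\pi n\alpha\right|&\le\frac{\cL(I)}{\sqrt3}+O(1).\label{eq:sin}
\end{align}
\end{lemma}

\begin{proof}
We have
\begin{align*}
|\cos2\pi n\alpha-\cos2\pi n\beta|&=2|\sin\pi n(\alpha+\beta)\sin\pi n(\alpha-\beta)|\\
&\le1-\tfrac12\cos2\pi n(\alpha+\beta)-\tfrac12\cos2\pi n(\alpha-\beta).
\end{align*}
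By Lemma~\ref{lem:local} the sums $\sum_{n\in I\cap\cS}n^{-1}\cos2\pi n\lambda$ are bounded below, and~\eqref{eq:cos} follows.

For~\eqref{eq:sin} let $\cA=\{2^i3^j:i,j\ge0\}$ and
$$G(t)=\sum_{a\in\cA}\frac{f(a)}a\sin2\pi at.$$
Write $n=ab$ with $a\in\cA$ and $(b,6)=1$. Replacing the condition $ab\in I$ by $b\in I$ costs $\ll\sum_{a\in\cA}(1+\log a)/a\ll1$. The sum in~\eqref{eq:sin} is thus $\sum_bf(b)G(b\alpha)/b+O(1)$, where $b$ runs over the elements of $I\cap\cS$ coprime to $6$. By~\eqref{eq:periodic} we have $\sum_b1/b=\cL(I)/3+O(1)$. As $|G|\le(3+|G|^2)/(2\sqrt3)$, the bound~\eqref{eq:sin} holds whenever
\begin{equation}\label{eq:G}
\sum_{\substack{b\in I\cap\cS\\ (b,6)=1}}\frac{|G(b\alpha)|^2}b\le\cL(I)+O(1).
\end{equation}

Write $|G(t)|^2=\sum_hd_he(ht)$. Then $d_0\le\frac12\sum_{a\in\cA}a^{-2}=3/4$. The $|d_h|$ are majorized by the Fourier coefficients of $(\sum_{a\in\cA}a^{-1}\cos2\pi at)^2$. Hence $\sum_h|d_h|\le9$, and there is an absolute constant $H$ with $\sum_{|h|>H}|d_h|\le1/4$. Put
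$$Y=\max_{1\le h\le H}\|h\alpha\|^{-1}\in[2,\infty].$$
Splitting $I$ at $Y$, we may assume that $I\subset(Y,\infty)$ or $I\subset(0,Y]$. In the first case~\eqref{eq:G} follows on dropping the condition $(b,6)=1$ and applying Lemma~\ref{lem:local} for $1\le|h|\le H$.

In the second case we may replace $\alpha$ in~\eqref{eq:sin} by a reduced fraction $k/r$ with $r\le H$ and $|\alpha-k/r|\le1/Y$, at a cost $O(1)$. For $r=1,2,3,4,6$ the mean of $|\sin(2\pi nk/r)|$ is $0,0,1/\sqrt3,1/2,1/\sqrt3$ respectively, so~\eqref{eq:sin} follows from~\eqref{eq:periodic}.

For the other $r$, give the classes $b$ mod $6r$ with $(b,6)=1$ the uniform probability measure, and regard $G(bk/r)$ and $s_a=\sin(2\pi abk/r)$ as functions of $b$. By~\eqref{eq:periodic}, the bound~\eqref{eq:G} follows if $\|G\|_2^2\le3$. We use $2s_as_{a'}=\cos(2\pi(a-a')bk/r)-\cos(2\pi(a+a')bk/r)$ and consider four cases, which cover all the remaining $r$.

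(i) \emph{A prime $p\ge5$ divides $r$.} The shift $b\mapsto b+6r/p$ shows that $e(hbk/r)$ has mean zero if $p\nmid h$. Thus $\|s_a\|_2^2=1/2$ and $s_a$ is orthogonal to $s_{2a}$, for every $a\in\cA$. For each $j$ this gives
$$\Big\|\sum_{i\ge0}\frac{f(2^i)}{2^i}s_{2^i3^j}\Big\|_2^2\le\frac12\Big(4-2\sum_{i\ge0}2^{-2i-1}\Big)=\frac43.$$
By the triangle inequality $\|G\|_2^2\le(3/2)^2\cdot4/3=3$.

(ii) \emph{$9$ divides $r$.} The shift $b\mapsto b+2r/3$ shows that $e(hbk/r)$ has mean zero if $3\nmid h$. So the parts of $G$ with $3\nmid a$ and with $3\mid a$ are orthogonal, and $\|s_a\|_2^2=1/2$ in the first. The sums of $1/a$ over these parts are $2$ and $1$. Hence $\|G\|_2^2\le2+1=3$.

(iii) \emph{$8$ divides $r$.} The shift $b\mapsto b+3r/4$ shows that $e(hbk/r)$ has mean zero if $4\nmid h$. So the parts with $a$ odd, with $a\equiv2\pmod4$ and with $4\mid a$ are orthogonal, and $\|s_a\|_2^2=1/2$ in the first. The sums of $1/a$ are $3/2$, $3/4$ and $3/4$. Hence $\|G\|_2^2\le9/8+9/16+9/16<3$.

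(iv) \emph{$r=12$.} The shift $b\mapsto b+6$ shows that the parts with $a$ odd and $a$ even are orthogonal. Since $|s_1|=1/2$, and $s_a=0$ when $6\mid a$, each part is at most $1$ in absolute value. Hence $\|G\|_2^2\le2$.
\end{proof}

Both constants in Lemma~\ref{lem:smooth} are best possible. In~\eqref{eq:cos} take $f=1$ and $(\alpha,\beta)=(0,1/2)$, and in~\eqref{eq:sin} take $f(n)=(\frac n3)$ and $\alpha=1/3$.

\section{Estimates for integers with a large prime factor}

Put $\eta=\delta/24$, and for integers $j\ge0$ let
$$P_j=2^jy,\qquad K_j=2^{\lfloor\eta j\rfloor}.$$
We only consider $j$ with $P_j\le q$. From now on $D$ runs over $1,2,4,\dots$. Define
$$T_j(\lambda,D)=\sum_{D\le m<2D}\sum_{p\sim P_j}\frac{\chi(mp)e(mp\lambda)}{mp},\qquad T_j(\lambda)=\sum_{D<K_j}T_j(\lambda,D).$$
Lemma~\ref{lem:meansquare} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:Tj}
T_j(\lambda,D)\ll\frac{D^{-1/4}}{\log P_j}\quad(D<K_j),\qquad T_j(\lambda)\ll\frac1{\log P_j}.
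\end{equation}
The next lemma takes the place of~\cite[Proposition~2.3]{GS}, which is its last assertion on GRH with $X=1$ and with $(\log q)^{12}$ in place of $y$.

\begin{lemma}\label{lem:decomp}
Let $1\le X\le q$ and $\cJ=\{j:\max\{X,y^2\}\le P_j\le q^{1/2}\}$. For any real $\lambda$,
$$\sum_{\substack{X<n\le q\\ P^+(n)>y}}\frac{\chi(n)e(n\lambda)}n=\sum_{j\in\cJ}T_j(\lambda)+O(1).$$
If $\theta<3/4$, both sides are $O(1)$.
\end{lemma}

\begin{proof}
Divide $(P_j,2P_j]$ into $j+1$ intervals $J=(U,U']$ of equal length. Since $j+1\ll\log P_j$, the Brun--Titchmarsh inequality gives $\sum_{p\in J}1/p\ll1/((j+1)\log P_j)$.

Suppose $P^+(n)\in J$. Then either $n=mp$ with $p\in J$ and $P^+(m)\le U$, or $n=mpp'$ with $p,p'\in J$ and $P^+(m)\le2P_j$. By Mertens' theorem, the integers of the second kind contribute
$$\ll\sum_j(j+1)\frac{\log P_j}{(j+1)^2\log^2P_j}\ll\sum_j\frac1{(j+1)^2}\ll1.$$
The integers of the first kind are partitioned into boxes
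$$\{mp:\ p\in J,\ D\le m<2D,\ P^+(m)\le U\}\subset(DP_j,4DP_j).$$
We keep the boxes with $X\le DP_j\le q/4$, which lie inside $(X,q]$. Any $n\in(X,q]$ belonging to another box lies in $(X,4X]$ or in $(q/4,q]$, and such $n$ contribute $O(1)$.

For $x,z\ge2$ the number of $m\le x$ with $P^+(m)\le z$ is $O(x^{1-1/(2\log z)})$; see~\cite[Theorem~III.5.1]{Ten}. By Lemma~\ref{lem:meansquare} and the Cauchy--Schwarz inequality, a box with $D\ge K_j$ therefore contributes
$$\ll\frac{K_j^{-1/4}}{\log P_j}D^{-1/(4\log(2P_j))}.$$
The sum of this over $D$ is $O(K_j^{-1/4})$. So all boxes with $D\ge K_j$ together contribute $\ll\sum_j(j+1)K_j^{-1/4}\ll1$.

If $D<K_j$ then $m<K_j\le U$, and the condition on $P^+(m)$ is automatic. The $j+1$ boxes with given $j$ and $D$ then add up to $T_j(\lambda,D)$. For $j\in\cJ$ every $D<K_j$ is kept, and we obtain $T_j(\lambda)$. If $j\notin\cJ$ and some $D<K_j$ is kept, then $X\le P_j^2$, so $P_j\in[z,z^2]$ for some $z\in\{y,X^{1/2},q^{1/2}\}$. By~\eqref{eq:Tj} these $j$ contribute $\ll\sum1/\log P_j\ll1$. This proves the first assertion.

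Now let $\theta<3/4$ and $z=(\log q)^{3/(3/4-\theta)}$. Lemma~\ref{lem:threequarters} gives $T_j(\lambda)\ll P_j^{\theta-3/4}\log^3q$, so the terms with $P_j>z$ contribute $O(1)$. Since $\log z\ll\log y$, the other terms contribute $O(1)$ by~\eqref{eq:Tj}.
\end{proof}

It remains to estimate the surviving terms. Fix real $\alpha$ and $\beta$. Let $g(t)=\cos2\pi t$ if $\chi$ is odd and $g(t)=\sin2\pi t$ if $\chi$ is even, and put
$$F_j(t)=\sum_{m<K_j}\frac{\chi(m)g(mt)}m,\qquad E_j=\sum_{p\sim P_j}\frac{\chi(p)}p\big(F_j(p\alpha)-F_j(p\beta)\big).$$
Thus $E_j$ is a linear combination of $T_j(\pm\alpha)$ and $T_j(\pm\beta)$ with coefficients of modulus $1/2$.

\begin{lemma}\label{lem:ltwo}
If $y^2\le P_j\le q$ then, uniformly in $\alpha$ and $\beta$,
$$|E_j|\le\frac{\pi\kappa}2\sum_{p\sim P_j}\frac1p+O(P_j^{-\eta/8}).$$
\end{lemma}

\begin{proof}
We drop the index $j$ from $P_j$, $K_j$ and $F_j$. Put $R=P^\eta\ge K$ and
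$$\sigma=\sum_{p\sim P}\frac1p,\qquad A=\sum_{m<K}\frac{|\chi(m)|^2}{m^2}\le\frac{\pi^2}6.$$
Call a real number \emph{major} if it lies in $\fM(2R^4,P)$. If $\alpha$ is major then $\pm m\alpha\in\fM(2R^5,P)$ for $m<K$. As $y/P\le P^{-1/2}$, Lemma~\ref{lem:major} gives
\begin{equation}\label{eq:majorend}
\sum_{p\sim P}\frac{\chi(p)F(p\alpha)}p\ll R^5P^{-\delta/4}=R^{-1}.
\end{equation}
By~\eqref{eq:dirichlet}, Vinogradov's estimate~\cite[Chapter~25]{Dav} and partial summation,
\begin{equation}\label{eq:vinogradov}
\sum_{p\sim P}\frac{e(p\lambda)}p\ll(R^{-1/2}+P^{-1/5})\log^4P\ll R^{-1/3}\qquad(\lambda\notin\fM(R,P)).
\end{equation}
If $\alpha$ is not major then $h\alpha\notin\fM(R,P)$ for $1\le|h|\le2R$. From~\eqref{eq:vinogradov} and the identity
\begin{equation}\label{eq:product}
2g(s)g(t)=\cos2\pi(s-t)-\chi(-1)\cos2\pi(s+t)
\end{equation}
we then get
\begin{equation}\label{eq:minorend}
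\sum_{p\sim P}\frac{|F(p\alpha)|^2}p=\frac{A\sigma}2+O(R^{-1/4}).
\end{equation}
The same statements hold for $\beta$. If at least one of $\alpha,\beta$ is major, then~\eqref{eq:majorend}, \eqref{eq:minorend} and the Cauchy--Schwarz inequality give $|E_j|\le\pi\sigma/\sqrt{12}+O(R^{-1/8})$, which suffices.

Suppose neither is major. Consider the pairs $(m,m')$ with $1\le m,|m'|<K$ and $m\alpha+m'\beta\in\fM(R,P)$. We claim that any two are proportional. Otherwise we have $\|r_i(m_i\alpha+m_i'\beta)\|\le R/P$ with $1\le r_i\le R$ for $i=1,2$, and $d=m_1m_2'-m_2m_1'\ne0$. Eliminating $\beta$ gives
$$\|r_1r_2d\alpha\|\le2R^3/P,\qquad1\le r_1r_2|d|\le2R^4,$$
so $\alpha$ is major, a contradiction. Hence all such pairs have the form $(ka,\pm kb)$, with fixed coprime positive integers $a,b$ and a fixed sign. If there are no such pairs, take $a=b=1$ and either sign.

Expand $F(p\alpha)\overline{F(p\beta)}$ by~\eqref{eq:product}. We keep the terms indexed by the pairs $(ka,\pm kb)$ and apply~\eqref{eq:vinogradov} to all the others. With~\eqref{eq:minorend} this gives
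$$\sum_{p\sim P}\frac{|F(p\alpha)-F(p\beta)|^2}p=\sum_{p\sim P}\frac{B(p(a\alpha\pm b\beta))}p+O(R^{-1/4}),$$
where
$$B(t)=A-\epsilon\,\Re\sum_{k<K/\max\{a,b\}}\frac{\chi(ka)\overline\chi(kb)}{k^2ab}\cos2\pi kt.$$
Here $\epsilon=\pm1$, and $\epsilon=1$ if $\chi$ is odd.

In all cases $B(t)\le(1+1/(ab))\pi^2/6$. This is at most $\pi^2/3$, and at most $\pi^2/4$ if $ab\ge2$. If $\chi$ is odd and $a=b=1$, then for $0\le t\le1$,
$$B(t)=\sum_{k<K}\frac{|\chi(k)|^2(1-\cos2\pi kt)}{k^2}\le\sum_{k\ge1}\frac{1-\cos2\pi kt}{k^2}=\pi^2t(1-t)\le\frac{\pi^2}4.$$
Thus $B(t)\le(\pi\kappa/2)^2$ for all $t$, and the Cauchy--Schwarz inequality gives $|E_j|\le\pi\kappa\sigma/2+O(R^{-1/8})$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:general}}

Since $\chi$ sums to zero over a period, we may assume $M\ge0$ and $1\le N\le q$. Put
$$\alpha=\frac Mq,\qquad\beta=\frac{M+N}q,\qquad X=\frac qN.$$
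P\'olya's Fourier expansion (see~\cite[Section~2]{GS}) reads
$$\sum_{n\le tq}\chi(n)=\frac{\tau(\chi)}{2\pi i}\sum_{1\le|n|\le q}\frac{\overline\chi(n)}n(1-e(-nt))+O(\log q),$$
where the Gauss sum $\tau(\chi)$ has modulus $q^{1/2}$. Apply this with $t=\alpha$ and $t=\beta$, pair $n$ with $-n$ and take complex conjugates. We obtain
$$|S(\chi,M,N)|=\frac{q^{1/2}}\pi\left|\sum_{n\le q}\frac{\chi(n)}n\big(g(n\alpha)-g(n\beta)\big)\right|+O(\log q).$$
As $|g(n\alpha)-g(n\beta)|\le2\pi n/X$, the terms with $n\le X$ contribute $O(1)$ to the sum. By Lemma~\ref{lem:smooth}, the terms with $n\in(X,q]\cap\cS$ contribute at most $\kappa\cL((X,q])+O(1)$. Lemma~\ref{lem:decomp} applies to the rest, so that
\begin{equation}\label{eq:master}
|S(\chi,M,N)|\le\frac{q^{1/2}}\pi\Big(\kappa\cL((X,q])+\Big|\sum_{j\in\cJ}E_j\Big|+O(1)\Big).
\end{equation}
This holds for any $y$ satisfying~\eqref{eq:y}.

Take $y=(\log q)^{1/\delta}$, so that $X=y^u$. By~\eqref{eq:dickman},
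$$\cL((X,q])\le\log y\int_u^\infty\rho(t)\,dt+O(1).$$
If $\theta<3/4$, the sum over $j$ in~\eqref{eq:master} is $O(1)$ by Lemma~\ref{lem:decomp}. In general $P_j\ge(Xy)^{1/2}$ for $j\in\cJ$, so Lemma~\ref{lem:ltwo} and Mertens' theorem give
$$\sum_{j\in\cJ}|E_j|\le\frac{\pi\kappa}2\sum_{(Xy)^{1/2}<p\le q}\frac1p+O(1)=\frac{\pi\kappa}2\log\frac{\log q}{\log(Xy)}+O(1).$$
This proves Theorem~\ref{thm:general}.

By~\cite[Theorem~1.1]{OAI} we may take $\theta=7/8$. Then $\log y=8\log\log q$, the integral is at most $e^\gamma$, and $\log(Xy)\ge1$. Theorem~\ref{thm:main} follows. \qed

\section{Proof of Theorem~\ref{thm:sparse}}

We take $\theta=7/8$. It suffices to treat the primes $q\in(Q^{1/2},Q]$ for $Q$ large in terms of $\varepsilon$, since we may then sum over $Q,Q^{1/2},Q^{1/4},\dots$. For all these $q$ we use $y=(\log Q)^8$, which satisfies~\eqref{eq:y}.

At a given scale, few moduli have a character which correlates with an additive character on the primes. The proof combines the Hal\'asz--Montgomery method with a moment argument of the kind used for Chang's lemma on large spectra~\cite{Chang}.

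\begin{lemma}\label{lem:few}
Fix $0<\nu\le1/2$ and let $y^2\le P\le Q^{1/4}$, with $Q$ large in terms of $\nu$. Let $\E$ denote the average over $p\sim P$ with weights proportional to $1/p$. There are $O_\nu(\log P)$ primes $q\in(Q^{1/2},Q]$ such that
$$|\E\,\chi(p)e(p\lambda)|\ge\nu$$
for some nonprincipal $\chi$ mod $q$ and some real $\lambda$.
\end{lemma}

\begin{proof}
Let $q_1,\dots,q_V$ be these primes. Choose nonprincipal $\chi_i$ mod $q_i$, real $\lambda_i$ and $|z_i|=1$ with $z_i\E\,\chi_i(p)e(p\lambda_i)\ge\nu$. Put $\mu=P^{-1/100}$ and let $k$ be the largest integer with $\nu^{2k}\ge4\mu$. Then $\log P\ll_\nu k\le\log P$, and we may assume $V\ge k$.

Call a primitive character $\psi$ of conductor at most $Q^{2k}$, possibly the trivial one, \emph{large} if $|\E\,\psi(p)e(p\lambda)|\ge2\mu$ for some $\lambda$. For distinct such $\psi,\psi'$, Lemma~\ref{lem:primes} and $\log Q\le P^{1/16}$ give
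$$\E\,\psi(p)\overline{\psi'}(p)\ll(P^{-1/8}k\log Q)^{1/2}\ll P^{-1/40}.$$
Suppose $W$ large characters satisfy $|\E\,\psi(p)e(p\lambda)|\ge\mu$ with the same $\lambda$. The Cauchy--Schwarz inequality gives
$$(W\mu)^2\le\sum_{\psi,\psi'}|\E\,\psi(p)\overline{\psi'}(p)|\le W+O(W^2P^{-1/40}),$$
so $W\le2\mu^{-2}$. Rounding $\lambda$ to a multiple of $1/\lceil P^2\rceil$ changes each average by $O(1/P)$. Hence there are at most $P^3$ large characters.

By H\"older's inequality,
$$(\nu V)^{2k}\le\E\,\Big|\sum_{i\le V}z_i\chi_i(p)e(p\lambda_i)\Big|^{2k}.$$
Expand the right side as a sum over $(i_1,\dots,i_{2k})$. Since $2P<q_i$ for all $i$, each term has modulus $|\E\,\psi(p)e(p\lambda)|$ for some $\lambda$, where $\psi$ is the primitive character inducing $\chi_{i_1}\cdots\chi_{i_k}\overline\chi_{i_{k+1}}\cdots\overline\chi_{i_{2k}}$.

Fix a character $\psi$ which arises in this way. At most $2k$ of the $q_i$ divide its conductor. In a tuple giving rise to $\psi$, any other index which occurs must occur at least twice, so there are at most $k$ such indices. The number of these tuples is therefore at most $\binom Vk(3k)^{2k}\le(25kV)^k$. It follows that
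$$(\nu V)^{2k}\le2\mu V^{2k}+P^3(25kV)^k.$$
Since $2\mu\le\nu^{2k}/2$, we get $V\le25k\nu^{-2}(2P^3)^{1/k}\ll_\nu\log P$.
\end{proof}

Let $\nu$ be small in terms of $\varepsilon$, and put
$$Z=\exp((\log Q)^{1-\varepsilon}),\qquad\cJ_0=\{j:y^2\le P_j\le Z\}.$$
Say that $j\in\cJ_0$ is \emph{bad} for $q$ if $q$ is counted in Lemma~\ref{lem:few} with $P=P_j$. Let $b(q)$ be the sum of $1/\log P_j$ over these $j$. By Lemma~\ref{lem:few},
$$\sum_qb(q)\ll_\nu|\cJ_0|\ll(\log Q)^{1-\varepsilon}.$$
So $b(q)\le1$ for all but $O_\nu((\log Q)^{1-\varepsilon})$ primes $q\in(Q^{1/2},Q]$.

Fix a prime with $b(q)\le1$ and a nonprincipal $\chi$ mod $q$. If $j\in\cJ_0$ is not bad, then by~\eqref{eq:Tj}, for every $\lambda$,
$$T_j(\lambda)\ll\frac1{\log P_j}\sum_D\min\{\nu,D^{-1/4}\}\ll\frac{\nu^{1/2}}{\log P_j}.$$
Using the second bound in~\eqref{eq:Tj} for the bad $j$, we find
$$\sum_{j\in\cJ_0}|E_j|\ll\nu^{1/2}\log\log Q+1.$$
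For the larger scales Lemma~\ref{lem:ltwo} gives
$$\sum_{Z<P_j\le q^{1/2}}|E_j|\le\frac{\pi\kappa\varepsilon}2\log\log Q+O(1).$$
Also $\cL((X,q])\le8e^\gamma\log\log Q+O(1)$ and $\log\log Q=\log\log q+O(1)$. Substituting in~\eqref{eq:master},
$$|S(\chi,M,N)|\le\kappa\left(\frac{8e^\gamma}\pi+\frac\varepsilon2+O(\nu^{1/2})\right)q^{1/2}\log\log q+O(q^{1/2}),$$
with absolute implied constants. Theorem~\ref{thm:sparse} follows on taking $\nu$ small and then $Q$ large. \qed

\end{document}
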